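# A short proof of logarithmic transport bounds for quasi-periodic Schrödinger operators with Liouville frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradshaw, de Jong, Liu, Wang, Wang and Yang bounded the position moments of analytic quasi-periodic Schrödinger operators with positive Lyapunov exponent, under three arithmetic conditions on the frequency. We give one short, self-contained proof of all three theorems. It uses Lagrange interpolation, a Wronskian and Cauchy's formula, and needs no large deviation theorem, semi-algebraic sets, discrepancy estimates or continued fractions. It also improves all three bounds to the optimal order $(\log T)^p$.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $V:\mathbb T\to\mathbb R$ be real analytic, and let $\alpha$ be irrational. On $\ell^2(\mathbb Z)$ consider
$$(H_\theta u)_k=u_{k+1}+u_{k-1}+V(\theta+k\alpha)u_k .$$
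The transfer matrices and the Lyapunov exponent are
$$A(E,\theta)=\begin{pmatrix}E-V(\theta)&-1\\1&0\end{pmatrix},\qquad M_n(E,\theta)=A(E,\theta+n\alpha)\cdots A(E,\theta+\alpha),$$
$$L(E)=\lim_{n\to\infty}\frac1n\int_{\mathbb T}\log\|M_n(E,\theta)\|\,d\theta .$$
For a finitely supported $\phi$ and $p>0$, the $p$-th moment and its time average are
$$m_\theta(t)=\sum_{x\in\mathbb Z}|x|^p\,\big|(e^{-itH_\theta}\phi)_x\big|^2,\qquad 
\overline m_\theta(T)=\frac2T\int_0^\infty e^{-2t/T}m_\theta(t)\,dt .$$
Write $\|s\|_{\mathbb T}=\operatorname{dist}(s,\mathbb Z)$ and
$$\beta(\alpha)=\limsup_{n\to\infty}\frac1n\log\frac1{\|n\alpha\|_{\mathbb T}}.$$

### Previous results

The main results of Bradshaw, de Jong, Liu, Wang, Wang and Yang are the following.

**Theorem A** ([1, Theorems 1.1–1.3]). *There is a constant $C_0\ge1$ with the following property. Let $V$ be analytic and non-constant, with $L(E)>\lambda>0$ for all $E\in\mathbb R$. Let $\eta,\kappa,p,\varepsilon>0$, and let $\phi$ be finitely supported. Then each condition below implies the corresponding bound for all sufficiently large $T$.*

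| | Lower bound on $\lVert n\alpha\rVert_{\mathbb T}$ for all $n\ge1$ | Upper bound on $\sup_\theta\overline m_\theta(T)$ |
|---|---|---|
| (a) | $\eta n^{-\gamma}$, with $\gamma\ge1$ | $(\log T)^{pC_0\gamma+\varepsilon}$ |
| (b) | $\eta e^{-\kappa(\log n)^\gamma}$, with $\gamma>1$ | $\exp\big(p\kappa(C_0+\varepsilon)^\gamma(\log\log T)^\gamma\big)$ |
| (c) | $\eta e^{-\kappa n^\gamma}$, with $0<\gamma<1/C_0$ | $\exp\big(p(\log T)^{C_0\gamma+\varepsilon}\big)$ |

In [1] the constant satisfies $C_0\ge5$ and comes from a covering lemma for semi-algebraic sets. To my knowledge, (b) and (c) are the best previous bounds for these Liouville classes, and [1] contains their only previous proof.

Earlier, Damanik and Tcheremchantsev [2, 3] obtained the bound $T^\varepsilon$ for trigonometric polynomials $V$ when $\beta(\alpha)=0$. Jitomirskaya and Mavi [10] treated rough potentials, and noted that their method gives $T^\varepsilon$ for analytic $V$ when $\beta(\alpha)=0$.

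For Diophantine $\alpha$, which is case (a), Jitomirskaya and Powell [11] proved power-logarithmic bounds. The best previous bound in that case is $(\log T)^{p+\varepsilon}$. It comes from work of Liu [12], Shamis and Sodin [15], and Liu, Powell, Tang, Wang, Zhang and Zhou [13]; see the account in [14, §1.2]. These proofs rely on large deviation estimates.

### What is new

**Theorem 1.** *Let $V$ be real analytic and let $\lambda>0$. There is $c=c(V,\lambda)>0$ with the following property. If $\beta(\alpha)<c$ and $L(E)\ge\lambda$ for all $E\in\mathbb R$, then*
$$|\langle\delta_x,e^{-itH_\theta}\delta_y\rangle|\le C(1+t)^2e^{-c|x-y|}\tag{1}$$
*for all $x,y\in\mathbb Z$, $t\ge0$ and $\theta\in\mathbb T$, where $C=C(V,\lambda,\alpha)$. Moreover, for every $p>0$ and finitely supported $\phi$ there is $C'=C'(V,\lambda,\alpha,\phi,p)$ such that*
$$\sup_\theta m_\theta(T)\le C'(\log T)^p,\qquad \sup_\theta\overline m_\theta(T)\le C'(\log T)^p\qquad(T\ge e).\tag{2}$$

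**Theorem 1 implies Theorem A, with $C_0=1$ or any larger constant.** Each of the conditions (a), (b), (c) gives $\log(1/\|n\alpha\|_{\mathbb T})=o(n)$. Hence $\beta(\alpha)=0$ and (2) applies. Each of the three upper bounds in the table, divided by $(\log T)^p$, tends to infinity, so it exceeds $C'(\log T)^p$ for large $T$. ∎

The order of growth in (2) cannot be improved in general. Take $V(\theta)=2g\cos2\pi\theta$ with $g>1$, so that $L\ge\log g$, and take $\alpha$ Diophantine and $\phi=\delta_0$. Liu and Wang [14, Theorem 1.3] show that there are phases $\theta$ and times $T_j\to\infty$ with $\overline m_\theta(T_j)\ge c_p(\log T_j)^p$, where $c_p>0$.

The main contribution is the simpler proof. The argument of [1] studies the set of phases at which a finite-volume Green's function is bad, in four steps:

1. It bounds the measure of this set by the large deviation theorem of Han and Zhang [5].
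2. It replaces the set by a semi-algebraic one and bounds its degree.
3. It covers that set using the Yomdin–Gromov lemma.
4. It counts the visits of an orbit using the Erdős–Turán–Koksma inequality, separately for each class of frequencies.

We replace all four steps by one interpolation inequality, Lemma 2. By the definition of $L$, the norm $\|M_n\|$ is at least $e^{\lambda n}$ at *some* phase. Interpolation then forces it to be exponentially large at one of *any* $O(n)$ consecutive points of an orbit. No set of good or bad phases has to be estimated. The passage to dynamics is also direct: it does not use Parseval's formula, the Combes–Thomas estimate or an a priori ballistic bound. The auxiliary results of [1], including its criterion for long-range operators, are neither used nor reproved.

**Sources of the ideas.** Lagrange interpolation along an orbit comes from Jitomirskaya's work on the almost Mathieu operator [7]. The principle that one good block obstructs transport appears in [2, 9, 1], building on [8]. Contour integrals were used to bound the evolution in [3]. The generating function in Lemma 2 is the $q$-binomial series, in an exponential form that for $|q|=1$ goes back to Hardy and Littlewood [6]; see also [4]. No result from these papers is assumed below.

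## 2. Constants

Put $K=2+\max_{\mathbb T}|V|$. The spectra of $H_\theta$ and of its restrictions to subsets of $\mathbb Z$ lie in $[-K,K]$.

Choose $h,B>0$ such that $V$ is holomorphic near the strip $|\operatorname{Im}\theta|\le h$, and $\|A(E,\theta)\|\le B$ on this strip for $|E|\le K+1$. Choose an integer $D\ge1$ so large that
$$B^n\sum_{|k|>Dn}e^{-2\pi h|k|}=\frac{2\,(Be^{-2\pi hD})^n}{e^{2\pi h}-1}\le\frac12\qquad\text{for all }n\ge1.\tag{3}$$
These choices depend only on $V$. Set
$$c=\frac{\lambda}{6D},\qquad S=\sum_{m\ge1}\frac{e^{-cm}}{m\,\|m\alpha\|_{\mathbb T}} .$$

From now on assume the hypotheses of Theorem 1. Since $\beta(\alpha)<c$, we have $S<\infty$. This is the only use of the arithmetic hypothesis. The letter $C$ denotes positive constants that depend only on $V,\lambda,\alpha$ and may change at each occurrence.

## 3. Interpolation along an orbit

**Lemma 2.** *Let $Q(\theta)=\sum_{|k|\le d}Q_ke^{2\pi ik\theta}$ be a trigonometric polynomial with matrix coefficients. Then for every $\theta\in\mathbb T$,*
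$$\max_{\mathbb T}\|Q\|\le(2d+1)\,e^{S+2cd}\max_{0\le j\le2d}\|Q(\theta+j\alpha)\|.$$

*Proof.* Put $q=e^{2\pi i\alpha}$. For $|\zeta|=1$ define
$$F(z)=\exp\Big(\sum_{m\ge1}\frac{1-(\zeta q)^m}{1-q^m}\,\frac{z^m}{m}\Big)=\sum_{n\ge0}f_n(\zeta)z^n .$$
Since $|1-q^m|\ge4\|m\alpha\|_{\mathbb T}$, the function $F$ is holomorphic and bounded by $e^{S/2}$ in the disc $|z|<e^{-c}$. The power series of the logarithm gives
$$(1-\zeta qz)F(qz)=(1-z)F(z).$$
Comparing coefficients, we get $(1-q^n)f_n=(1-\zeta q^n)f_{n-1}$, with $f_0=1$. This recursion and Cauchy's estimate give
$$f_n(\zeta)=\prod_{k=1}^n\frac{1-\zeta q^k}{1-q^k},\qquad |f_n(\zeta)|\le e^{S/2+cn}.\tag{4}$$

For real $s$ put $\xi=e^{2\pi is}$. Then $\xi^dQ(\theta+s)$ is a polynomial in $\xi$ of degree at most $2d$. Lagrange's formula at the distinct nodes $1,q,\dots,q^{2d}$ gives
$$\|Q(\theta+s)\|\le\sum_{j=0}^{2d}\|Q(\theta+j\alpha)\|\prod_{\substack{0\le k\le 2d\\k\ne j}}\left|\frac{\xi-q^k}{q^j-q^k}\right| .$$
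In the $j$-th product set $\zeta=q^j/\xi$, and conjugate the factors with $k<j$. By (4), that product equals
$$\prod_{\substack{0\le k\le 2d\\k\ne j}}\left|\frac{1-\zeta q^{k-j}}{1-q^{k-j}}\right|=|f_j(\bar\zeta)|\,|f_{2d-j}(\zeta)|\le e^{S+2cd}.\qquad∎$$

## 4. Every interval contains a large determinant

Fix $\theta$, and write $H=H_\theta$ and $V_k=V(\theta+k\alpha)$. For integers $a<b$ let
$$P_{a,b}(z)=\det\big(z-H_{(a,b)}\big),$$
where $H_{(a,b)}$ is the restriction of $H$ to $\{a+1,\dots,b-1\}$. In particular $P_{a,a+1}=1$, and we set $P_{a,a}=0$. Expansion along the last row shows that $v_k=P_{a,k}(z)$ satisfies
$$v_{k+1}+v_{k-1}+(V_k-z)v_k=0\qquad(k>a).\tag{5}$$
By induction on $n\ge1$, it follows that
$$M_n(E,\theta+j\alpha)=\begin{pmatrix}P_{j,j+n+1}(E)&-P_{j+1,j+n+1}(E)\\P_{j,j+n}(E)&-P_{j+1,j+n}(E)\end{pmatrix}.\tag{6}$$

**Lemma 3.** *For every real $E$ with $|E|\le K+1$ and all integers $y<x$, there are integers $y\le a<b\le x$ with*
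$$|P_{a,b}(E)|\ge C^{-1}e^{c(x-y)}.$$

*Proof.* If $x-y\le6D$, take $a=y$ and $b=y+1$. Otherwise choose the integer $n\ge2$ with $3Dn<x-y\le3D(n+1)$. Write $M_n=M_n(E,\cdot)$.

Shifting the contour to $\operatorname{Im}\theta=\pm h$ shows that the $k$-th Fourier coefficient of $M_n$ has norm at most $B^ne^{-2\pi h|k|}$. Let $Q$ be the Fourier series of $M_n$ truncated to $|k|\le Dn$. By (3), $\|M_n-Q\|\le\frac12$ on $\mathbb T$. Also $\|M_n\|\ge1$, because $\det M_n=1$. Hence
$$\tfrac12\|M_n\|\le\|Q\|\le\tfrac32\|M_n\|\quad\text{on }\mathbb T.$$

Since $\|M_{kn}\|\le(\max_{\mathbb T}\|M_n\|)^k$ on $\mathbb T$ for all $k\ge1$, the definition of $L$ gives $\max_{\mathbb T}\|M_n\|\ge e^{\lambda n}=e^{6cDn}$. Lemma 2, applied to $Q$ at the phase $\theta+y\alpha$, therefore yields
$$e^{6cDn}\le3(2Dn+1)\,e^{S+2cDn}\max_{y\le j\le y+2Dn}\|M_n(\theta+j\alpha)\| .$$
As $2Dn+1\le Ce^{cDn}$, some $j$ in this range satisfies
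$$\|M_n(\theta+j\alpha)\|\ge C^{-1}e^{3cDn}\ge C^{-1}e^{-3cD}e^{c(x-y)}.$$
One of the four entries in (6) has modulus at least half this norm. That entry is $\pm P_{a,b}(E)$, where
$$y\le j\le a<b\le j+n+1\le y+3Dn+1\le x.\qquad∎$$

## 5. A large determinant makes the resolvent small

Let $G_z(x,y)=\langle\delta_x,(H-z)^{-1}\delta_y\rangle$.

**Lemma 4.** *If $\rho=\operatorname{dist}(z,[-K,K])>0$ and $y\le a<b\le x$, then*
$$|P_{a,b}(z)|\,|G_z(x,y)|\le\rho^{-2}.$$

*Proof.* Put $u_k=G_z(k,y)$ and $v_k=P_{a,k}(z)$. Then $\|u\|\le\rho^{-1}$. Both sequences satisfy (5) for $k>a$, so their Wronskian is constant:
$$v_bu_{b-1}-v_{b-1}u_b=v_{a+1}u_a-v_au_{a+1}=u_a .$$
Glue the two sequences at $b$ by setting
$$w_k=u_bv_k\quad(a\le k\le b),\qquad w_k=v_bu_k\quad(k\ge b).$$
Then $w$ is square summable, $w_a=0$, and $w$ satisfies (5) at every $k>a$ other than $b$. At $k=b$,
$$w_{b+1}+w_{b-1}+(V_b-z)w_b=u_bv_{b-1}-v_bu_{b-1}=-u_a .$$
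Thus $(H^+-z)w=-u_a\delta_b$, where $H^+$ is the restriction of $H$ to $\{k>a\}$. The operator $H^+$ is self-adjoint with spectrum in $[-K,K]$, so
$$|v_bu_x|=|w_x|\le\|w\|\le\rho^{-1}|u_a|\le\rho^{-2}.\qquad∎$$

## 6. Proof of Theorem 1

**The resolvent.** Let $t\ge0$ and $\rho=1/(1+t)$. Let $\Gamma$ be the positively oriented curve $\{z:\operatorname{dist}(z,[-K,K])=\rho\}$. For $z\in\Gamma$ we have $|\operatorname{Re}z|\le K+1$. Each $P_{a,b}$ with $a<b$ has only real zeros, so $|P_{a,b}(z)|\ge|P_{a,b}(\operatorname{Re}z)|$. Lemma 3 with $E=\operatorname{Re}z$, followed by Lemma 4, gives
$$|G_z(x,y)|\le C(1+t)^2e^{-c|x-y|}\qquad(z\in\Gamma)\tag{7}$$
for $x>y$. The same bound holds for $x<y$, because $G_z(x,y)=G_z(y,x)$. It holds for $x=y$, because $|G_z(x,x)|\le1+t$.

**The evolution.** By Cauchy's formula,
$$\langle\delta_x,e^{-itH}\delta_y\rangle=-\frac1{2\pi i}\oint_\Gamma e^{-itz}G_z(x,y)\,dz .$$
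The curve $\Gamma$ has length at most $4K+2\pi$, and $|e^{-itz}|\le e^{t\rho}\le e$ on it. So (7) gives (1).

**The moments.** Constants may now also depend on $\phi$ and $p$. Since $\phi$ is finitely supported, (1) gives
$$|(e^{-itH}\phi)_x|^2\le C(1+t)^4e^{-2c|x|}.$$
Put $R=\frac4c\log(1+t)$. For $|x|>R$ the right side is at most $Ce^{-c|x|}$. Using unitarity for the sites $|x|\le R$, we obtain
$$m_\theta(t)\le R^p\|\phi\|^2+C\sum_{x\in\mathbb Z}|x|^pe^{-c|x|}\le C\big(\log(e+t)\big)^p .$$
This gives the first bound in (2). For $T\ge e$ and $s\ge0$ we have $\log(e+Ts)\le\log T+\log(1+s)\le(1+s)\log T$. Therefore
$$\overline m_\theta(T)=2\int_0^\infty e^{-2s}m_\theta(Ts)\,ds\le C(\log T)^p\int_0^\infty e^{-2s}(1+s)^p\,ds ,$$
which gives the second bound. No constant depends on $\theta$. This proves Theorem 1, and with it Theorem A. ∎
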